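\documentclass[a4paper,oneside,12pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\bd}{\mathbf d}
\newcommand{\bs}{\mathbf s}
\newcommand{\bt}{\mathbf t}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}
\newcommand{\cX}{\mathcal X}
\newcommand{\ov}[1]{\overline{#1}{}}

\title[Minimum cut bijections for maps of arbitrary genus]{Minimum cut bijections for maps of arbitrary genus with prescribed degrees}
\author{Claude}
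\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove bijectively, in all genera, Louf's recurrence for bipartite maps with prescribed face degrees, refined by the numbers of black and white vertices. Schabanel had treated the planar case. As in the bijective proofs of the Harer--Zagier formula, the genus is recorded by coloring the vertices. We encode colored maps by flow networks, on which the recurrence comes from cutting and sewing along minimum cuts. The same encoding gives a bijection for the KP equation, and it extends to maps that are not bipartite. The bijections use no signs and run in polynomial time.
\end{abstract}

\maketitle

\section*{Introduction}

\textbf{Context.} A map is a graph drawn on a surface so as to cut it into disks. On the sphere, the counting formulas found by Tutte \cite{Tut63} are now well explained by bijections with trees, such as that of Schaeffer \cite{Sch97}. In higher genus, the simplest known formulas come from the KP and Toda hierarchies. They include the quadratic recurrences of Goulden and Jackson for triangulations \cite{GJ08}, of Carrell and Chapuy for general maps \cite{CC15}, of Kazarian and Zograf for bipartite maps \cite{KZ15}, and of Louf for bipartite maps with prescribed face degrees \cite{Lou21}. We refer to \cite{Bon26} for recent developments.

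The problem of proving these recurrences bijectively, raised for instance in \cite{CC15,Lou21}, has been solved only in extreme cases. Chapuy, F\'eray and Fusy dealt with maps having one face \cite{CFF13}, and Louf with the planar Goulden--Jackson and Carrell--Chapuy formulas \cite{Lou19}. Schabanel \cite{Sch25} then obtained the planar case of Louf's formula, by operations on Schaeffer's trees. In arbitrary topology a bijective proof of the topological recursion has appeared \cite{BGM26}, but that is a different recursion, involving maps with any number of boundaries.

In unfixed genus, the work closest to ours is that of Fusy and Guitter \cite{FG20}. They interpret the series $r_i$ of the orthogonal polynomial method as counting decorated trees, or maps with marked edges, and they prove combinatorially a differential identity for these series. Their bijections concern uncolored maps, and so carry no information on the genus. The link with colored maps, which do carry it, is obtained there from matrix integrals.

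\textbf{Contribution.} We give a bijective proof of Louf's formula with no restriction on the genus or on the faces (Theorem~\ref{thm:toda}). We also give a bijection for the KP equation (Theorem~\ref{thm:kp}), and we extend both results to general maps (Theorem~\ref{thm:general}). The main step is a bijection between colored maps and certain flow networks (Theorem~\ref{thm:networks}). It provides in particular a bijective form of the link used in \cite{FG20} for Eulerian maps.

The word ``bijective'' has here the same meaning as in the proofs of the Harer--Zagier formula by Lass, Goulden and Nica, and Bernardi \cite{Las01,GN05,Ber12}. For every number of colors we build a bijection between sets of colored maps, and the formula in genus $g$ is a coefficient of the resulting polynomial identity. We do not obtain a bijection on uncolored maps that follows the genus of each map, as \cite{Sch25} does on the sphere. Our encoding of maps by networks is recursive.

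\textbf{Structure of the paper.} Section~\ref{sec:setting} states the identities and relates them to Louf's formula. Networks are introduced in Section~\ref{sec:networks} and put in bijection with colored maps in Section~\ref{sec:encoding}. Sections~\ref{sec:toda} and~\ref{sec:kp} contain the bijections for the Toda and KP identities, and Section~\ref{sec:general} deals with general maps.

\section{Setting and presentation of the results}\label{sec:setting}

\subsection{Definitions and notations}

A \emph{map} is a cellular embedding of a finite connected multigraph in a closed oriented surface, up to orientation preserving homeomorphism. In a \emph{bipartite} map each vertex is white or black, and each edge has one end of each kind. Our bipartite maps are rooted at an edge, which we orient from white to black. The face on its left is the \emph{root face} and the others are \emph{inner faces}.

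A bipartite map has \emph{degree distribution} $\bd=(d_1,d_2,\ldots)$ if $d_i$ of its faces have degree $2i$. If its genus is $g$, its numbers of edges and vertices are
\[
n(\bd)=\sum_i id_i,\qquad V_g(\bd)=2-2g+\sum_i(i-1)d_i .
\]
Let $B_g(\bd)$ be the number of such maps, with $B_g(\mathbf 0)=0$. Let $B_\bd(u,v)$ be the polynomial counting the maps of distribution $\bd$ and any genus, with a weight $u$ per white vertex and $v$ per black vertex. We set $B_{\mathbf 0}(u,v)=uv$.

\textbf{Colored maps.} Fix an integer $\alpha\ge0$. A \emph{coloring} gives each white vertex an integer color $\ge0$ and each black vertex an integer color $\ge-\alpha$, with no constraint between neighbors. The \emph{height} of a colored map is its largest color.

For $k\ge1$ and $N\ge0$, let $\cM^k_N$ be the set of colored maps of height $N$ whose root face has degree $2k$. Let $\cM^0_N$ consist of an isolated vertex of color $N$, and let $\cM^k_{<N}$ be the union of the $\cM^k_i$ for $0\le i<N$. The maps of $\cM^k_{<N}$ have $N$ available colors for white vertices and $N+\alpha$ for black ones.

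The \emph{shift} $\iota$ adds $1$ to every color. For $N\ge1$ we put $\cG^k_N=\cM^k_N\setminus\iota(\cM^k_{N-1})$. These are the maps of height $N$ having a white vertex of color $0$ or a black vertex of color $-\alpha$.

\textbf{Classes.} The \emph{profile} of a map is the degree distribution of its inner faces. More generally, a \emph{class} is a set whose objects have a profile, with finitely many objects for each profile. Sums of classes are disjoint unions. Products are Cartesian products, in which profiles add up. An integer $m$ denotes a class of $m$ objects of profile $\mathbf 0$, and $p_b$ denotes one object whose profile has a single nonzero entry $d_b=1$. We write $\cC\simeq\cC'$ when we have constructed a bijection that preserves the profile. We never cancel a term or a factor in such a relation.

For $b\ge1$, an object of $\partial_b\cC$ is an object of $\cC$ with a marked white corner in an inner face of degree $2b$, this face being no longer counted in the profile. On generating functions, $\partial_b$ acts as $b\,\partial/\partial p_b$. We set $\partial_0\cC=\varnothing$. The $bd_b$ possible marks are ordered by a fixed traversal from the root that ignores the colors. By keeping the rank of the mark, a bijection $\cC\simeq\cC'$ yields a bijection $\partial_b\cC\simeq\partial_b\cC'$.

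Finally, $\cF^{a,b}_N=\partial_b\cM^a_{<N}$ is the class of colored maps of height less than $N$ with two rooted faces, of degrees $2a$ and $2b$.

\subsection{Recursive formulas}

The formula we want to explain is the following.

\begin{thm}[\cite{Lou21}]
For all $g$ and $\bd$,
\begin{multline}\label{eq:louf}
\binom{n(\bd)+1}{2}B_g(\bd)=\sum_{\substack{\bs+\bt=\bd\\ g_1+g_2+h=g}}(1+n(\bs))\binom{V_{g_2}(\bt)}{2h+2}B_{g_1}(\bs)B_{g_2}(\bt)\\
+\sum_{h\ge0}\binom{V_g(\bd)+2h}{2h+2}B_{g-h}(\bd).
\end{multline}
\end{thm}

The case $g=0$ is the subject of \cite{Sch25}. Our main results are the next two theorems. In both, the bijection and its inverse can be computed in time polynomial in $N$, $\alpha$ and the number of edges.

\begin{thm}\label{thm:toda}
For all $k,N\ge1$ there is an explicit bijection
\begin{equation}\tag{Toda identity}\label{eq:toda}
\partial_k\cF^{1,1}_N\simeq\cF^{1,1}_N\,\cG^k_N .
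\end{equation}
\end{thm}

\begin{thm}\label{thm:kp}
For all $N\ge1$ there is an explicit bijection
\begin{equation}\tag{KP identity}\label{eq:kp}
4\,\cF^{3,1}_N\simeq3\,\cF^{2,2}_N+6\,\cF^{1,1}_N\cF^{1,1}_N+\partial_1\partial_1\cF^{1,1}_N .
\end{equation}
\end{thm}

\begin{prop}
The \ref{eq:toda} implies \eqref{eq:louf}. More precisely, it is a bijective proof of
\begin{equation}\label{eq:colored}
n(\bd)\,(n(\bd)+1)\,B_\bd(u,v)=\sum_{\substack{\bs+\bt=\bd\\ \bt\ne\mathbf0}}(n(\bs)+1)\,B_\bs(u,v)\,\nabla B_\bt(u,v)
\end{equation}
for all integers $1\le u\le v$, where $\nabla B(u,v)=B(u+1,v+1)-2B(u,v)+B(u-1,v-1)$.
\end{prop}

\begin{proof}
Take $N=u$ and $\alpha=v-u$. In a map of $\cF^{1,1}_N$ of profile $\bd$, collapse the marked digon into a marked edge, which is one of the $n(\bd)+1$ remaining edges. If $\bd\neq\mathbf 0$, forget this mark and collapse the root digon into a root edge. This shows that $\cF^{1,1}_N$ has $(n(\bd)+1)B_\bd(u,v)$ objects of profile $\bd$. Hence the left-hand side of \eqref{eq:colored} counts $\sum_kp_k\partial_k\cF^{1,1}_N$. By definition, $\sum_kp_k\cG^k_N$ has $\nabla B_\bt(u,v)$ objects of profile $\bt\ne\mathbf0$. So the right-hand side counts $\sum_kp_k\cF^{1,1}_N\cG^k_N$.

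It follows that \eqref{eq:colored} is an identity of polynomials. Set $v=u$ and use
\[
(u+1)^V-2u^V+(u-1)^V=2\sum_{h\ge0}\binom{V}{2h+2}u^{V-2h-2}.
\]
Since $V_{g_1}(\bs)+V_{g_2}(\bt)-2h-2=V_{g_1+g_2+h}(\bd)$, the coefficient of $u^{V_g(\bd)}$ in \eqref{eq:colored} is twice \eqref{eq:louf}. The last sum of \eqref{eq:louf} comes from $\bs=\mathbf0$.
\end{proof}

The \ref{eq:kp} is the KP equation. For bipartite and general maps, it is the only input from integrability in the recurrences of \cite{GJ08,CC15,KZ15}. The rest of their derivation uses local operations on maps and linear combinations, and we do not turn it into a single bijection.

\subsection{Bijective strategy}

Planar bijections cut a map along geodesics. In higher genus a path or a cycle need not separate anything, so we look for another notion of cutting. We pass to graphs whose vertices stand for the faces of the map. They have a source and a sink, and the number of colors becomes the value of a flow. Such a graph always separates along a minimum cut, and minimum cuts can be chosen canonically.

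Cutting produces weighted Motzkin paths. The resulting formulas are, on generating functions, those of the method of orthogonal polynomials \cite{BIZ80,Fla80}, which guided our constructions but is not used in the proofs. Our building blocks also resemble the slices of Bouttier and Guitter \cite{BG12}. A slice lies between a geodesic and a unique geodesic, and our blocks lie between a minimum cut and a unique minimum cut.

\section{Networks and Motzkin paths}\label{sec:networks}

\subsection{Networks}

A \emph{port} is a pair made of an outgoing and an incoming half-edge. For $i,k,j\ge0$, a \emph{network of type $(i,k,j)$} is a directed multigraph, taken up to isomorphism, with the following vertices:
\begin{itemize}
\item a \emph{source}, with $i$ outgoing half-edges numbered $0,\ldots,i-1$ and $i+\alpha$ incoming half-edges numbered $-\alpha,\ldots,i-1$;
\item a \emph{sink}, with $j$ incoming and $j+\alpha$ outgoing half-edges, which are not numbered;
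\item an ordered list of $k$ \emph{pins}, each consisting of one port;
\item finitely many \emph{nodes}, a node of \emph{size} $b\ge1$ being a cyclic sequence of $b$ ports.
\end{itemize}
The edges match outgoing half-edges with incoming ones. Loops are forbidden at the source and at the sink. An edge between the source and the sink is a \emph{strand}. The profile of a network lists its numbers of nodes of each size, and $\partial_b$ marks a port in a node of size $b$.

Let $\Omega$ be the set of pins and nodes. A \emph{cut} is a subset $S$ of $\Omega$. We put the source on the side of $S$ and the sink on the other side. The \emph{capacity} $c(S)$ is the number of edges leaving the side of $S$. As pins and nodes are balanced, exactly $c(S)+\alpha$ edges enter this side. We have $c(\varnothing)=i$ and $c(\Omega)=j$. Checking each edge gives the classical relation
\begin{equation}\label{eq:sub}
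c(S)+c(T)=c(S\cap T)+c(S\cup T)+e(S\setminus T,T\setminus S),
\end{equation}
where the last term counts the edges between $S\setminus T$ and $T\setminus S$, in either direction.

For a set $I$ of pins, an \emph{$I$-cut} is a cut whose set of pins is $I$. Let $\mu(I)$ be the minimum capacity of an $I$-cut. The following facts are standard in flow theory \cite{FF62}.

\begin{lemma}\label{lem:basic}
There is an $I$-cut $S_I$ of capacity $\mu(I)$ contained in all the others, and $S_I\subset S_J$ if $I\subset J$. Moreover $\mu(I)+\mu(J)\ge\mu(I\cap J)+\mu(I\cup J)$, and adding a pin to $I$ changes $\mu(I)$ by at most $1$.
\end{lemma}

\begin{proof}
Apply \eqref{eq:sub} to a minimum $I$-cut $S$ and a minimum $J$-cut $T$. This gives the inequality. If $I\subset J$, it also shows that $S\cap T$ is a minimum $I$-cut, whence the first two claims. Finally, adding a pin to a cut changes its capacity by at most $1$.
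\end{proof}

A network with set of pins $X$ is \emph{tight} if $S_\varnothing=\varnothing$ and $S_X=\Omega$. In other words, all $\varnothing$-cuts have capacity at least $i$, and all $X$-cuts other than $\Omega$ have capacity larger than $j$. This does not depend on the order of the pins. Let $\cL^k_{ij}$ be the class of tight networks of type $(i,k,j)$, and put
\[
\cA^k_N=\cL^k_{NN},\qquad \cA^k_{<N}=\sum_{0\le i<N}\cA^k_i,\qquad \cR_N=\cL^1_{N,N-1},\qquad\cR_0=\varnothing .
\]
If the pins are $x_1,\ldots,x_k$, the \emph{heights} of the network are the numbers $\mu(\{x_1,\ldots,x_t\})$ for $0\le t\le k$.

\textbf{Canonical order.} In a tight network, every node is joined to the source or to a pin by an undirected path avoiding the sink. Indeed, if $C$ is the set of nodes for which this fails, then $c(\Omega\setminus C)\le j$, so $C$ is empty.

List the half-edges of the source, by direction and number, and then those of the pins. Go through the list. Whenever the current half-edge leads to a new node, append the half-edges of this node in cyclic order, starting from the port that was reached. This orders all half-edges outside the sink, and thus the ports and the edges. In particular tight networks have no nontrivial automorphism, and the marks used by $\partial_b$ are ordered.

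We then give the incoming half-edges of the sink the \emph{canonical numbers} $0,\ldots,j-1$, and the outgoing ones the canonical numbers $-\alpha,\ldots,j-1$. A strand whose number at the source is less than $j$ gets the same number at the sink. In each direction, the other edges get the remaining numbers in canonical order.

\textbf{Shift.} The \emph{shift} $\iota$ of a network adds $1$ to all the numbers at the source, and creates an outgoing strand numbered $0$ and an incoming strand numbered $-\alpha$. It adds $1$ to every capacity, so it injects $\cL^k_{ij}$ into $\cL^k_{i+1,j+1}$. It preserves the canonical order of the old edges and adds $1$ to their canonical numbers. For $N\ge1$ we put $\cH^k_N=\cA^k_N\setminus\iota(\cA^k_{N-1})$.

\subsection{Cutting and sewing}

We use two operations.

\textbf{Cutting:} Take a network of $\cL^{a+b}_{ij}$ and let $I$ be the set of its first $a$ pins. Merging $\Omega\setminus S_I$ into the sink and deleting the resulting loops at the sink gives a network $P$. Merging $S_I$ into the source in the same way gives a network $P'$. Number the source half-edges of $P'$ by the canonical numbers of the same edges at the sink of $P$.

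\textbf{Sewing:} Given $P\in\cL^a_{ih}$ and $P'\in\cL^b_{hj}$, delete the sink of $P$ and the source of $P'$. Join the edges that ran in the same direction across the cut and had the same number. List the pins of $P$ first.

\begin{prop}\label{prop:cut}
Cutting and sewing are inverse bijections
\[
\cL^{a+b}_{ij}\simeq\sum_{h\ge0}\cL^a_{ih}\,\cL^b_{hj}.
\]
The heights of the sewn network are those of $P$, continued by those of $P'$.
\end{prop}

\begin{proof}
Let $S$ be the set of pins and nodes of $P$, and let $h=c(S)$. The cuts of $P$ are the cuts contained in $S$, and the cuts of $P'$ correspond to the cuts containing $S$, with the same capacities. If $S=S_I$, Lemma~\ref{lem:basic} shows that the cuts $S_J$ for $J\subset I$ are those of $P$, and that the cuts $S_J$ for $J\supset I$ are those of $P'$. So cutting gives tight networks, with the stated heights.

Conversely, sew two tight networks. By \eqref{eq:sub}, every cut $T$ satisfies
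\[
c(T)\ge c(T\cap S)+c(T\cup S)-h .
\]
If $T$ has no pin, this gives $c(T)\ge i+h-h=i$. If $T$ is an $I$-cut, it gives $c(T)\ge h$, with equality only if $T\supset S$. If $T$ contains all the pins, it gives $c(T)\ge j$, with equality only if $T\supset S$ and $T\cup S=\Omega$. Hence the sewn network is tight and $S_I=S$.
\end{proof}

A tight network without pins has $\Omega=\varnothing$. So $\cL^0_{ij}$ has one element if $i=j$ and none otherwise. By Lemma~\ref{lem:basic}, $\cL^1_{ij}$ is empty if $|i-j|>1$. In a network of $\cL^1_{i,i+1}$ we have $c(\{x_1\})\le i+1$, so there is no node and both edges of $x_1$ have their other end at the sink. Thus $\cL^1_{i,i+1}\simeq1$.

Cutting off the pins one at a time, we identify $\cL^k_{ij}$ with the class of \emph{decorated paths}. These are the paths from $i$ to $j$ in $\mathbb Z_{\ge0}$ with $k$ steps in $\{-1,0,1\}$, where each step $h\to h$ carries an element of $\cA^1_h$ and each step $h\to h-1$ carries an element of $\cR_h$. The path is the sequence of heights. Its first $t$ steps carry exactly the nodes of $S_{\{x_1,\ldots,x_t\}}$.

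For example, take $\alpha=0$ and no nodes. There are $2h+1$ networks in $\cA^1_h$ and $h^2$ in $\cR_h$. So there are $(2N+1)^2+N^2+(N+1)^2=2(N+1)^3-2N^3$ networks in $\cA^2_N$. This is also the number of rooted plane trees with two edges, colored with height $N$.

\subsection{Marked nodes}

To \emph{fuse} a list $B$ of pins is to gather them, in order, into a new node, and to mark the first port.

\begin{lemma}\label{lem:fuse}
Let $a,b\ge1$ and divide $a+b$ pins into two lists $A$ and $B$ of lengths $a$ and $b$. Fusing $B$ is a bijection from the networks of $\cL^{a+b}_{ij}$ with $\mu(B)\ge i$ and $\mu(A)>j$ onto $\partial_b\cL^a_{ij}$. For $I\subset A$, the new value of $\mu(I)$ is $\min(\mu(I),\mu(I\cup B))$, and the marked node lies in the new cut $S_I$ if and only if $\mu(I\cup B)<\mu(I)$.
\end{lemma}

\begin{proof}
The $I$-cuts of the fused network are the $I$-cuts and the $(I\cup B)$-cuts of the original one, with the same capacities. The cases $I=\varnothing$ and $I=A$ give the condition for tightness.
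\end{proof}

Let $\cD^{a,b}_N=\sum_{i<N}\cL^a_{Ni}\cL^b_{iN}$. This is the class of decorated paths of length $a+b$ from $N$ to $N$ that are below $N$ at time $a$.

\begin{lemma}[Exchange]\label{lem:exchange}
For all $a,b,N\ge0$,
\begin{align}
\sum_{j>N}\cL^a_{Nj}\cL^b_{jN}&\simeq\partial_b\cA^a_N+\cD^{b,a}_N,\label{eq:exchange}\\
\sum_{i<N\le j}\cL^a_{ij}\cL^b_{ji}&\simeq\partial_b\cA^a_{<N},\label{eq:two}\\
\cA^{a+b}_N&\simeq\cA^a_N\cA^b_N+\partial_b\cA^a_N+2\,\cD^{b,a}_N.\label{eq:split}
\end{align}
\end{lemma}

\begin{proof}
All three are trivial if $a=0$ or $b=0$. Otherwise let $A$ be the first $a$ pins and $B$ the last $b$. After sewing, the left-hand side of \eqref{eq:exchange} consists of the networks of $\cA^{a+b}_N$ with $\mu(A)>N$. Those with $\mu(B)\ge N$ give $\partial_b\cA^a_N$ by Lemma~\ref{lem:fuse}. If $\mu(B)<N$, the condition $\mu(A)>N$ is automatic, because $\mu(A)+\mu(B)\ge2N$. Listing $B$ first and cutting then gives $\cD^{b,a}_N$.

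Call $\cC_N$ the left-hand side of \eqref{eq:two}, so that $\cC_0=\varnothing$. Apply \eqref{eq:exchange} to the terms $i=N$ of $\cC_{N+1}$. Since $\cD^{b,a}_N$ is the sum of the terms $j=N$ of $\cC_N$, we get $\cC_{N+1}\simeq\partial_b\cA^a_N+\cC_N$. Iterating proves \eqref{eq:two}.

For \eqref{eq:split}, sort the networks by their height at time $a$ and use \eqref{eq:exchange}. It remains to see that $\cD^{a,b}_N\simeq\cD^{b,a}_N$. Read the path backwards. Flat steps keep their decorations. Since the path is closed, the number of steps $h\to h-1$ is unchanged for each $h$, and we give these steps the old decorations in their old order.
\end{proof}

\section{A bijection between colored maps and networks}\label{sec:encoding}

\begin{thm}\label{thm:networks}
For all $k,N\ge0$ there is an explicit bijection $\Phi:\cM^k_N\to\cA^k_N$ that preserves the profile and commutes with the shift. In particular
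\[
\cG^k_N\simeq\cH^k_N\qquad\text{and}\qquad\cF^{a,b}_N\simeq\sum_{i<N\le j}\cL^a_{ij}\cL^b_{ji}.
\]
Both $\Phi$ and its inverse can be computed in polynomial time.
\end{thm}

This will follow from Propositions~\ref{prop:maps} and~\ref{prop:nets}, which decompose the two families in the same way.

\subsection{Deleting the root edge}

We identify $\cM^0_{<N}$ and $\cA^0_{<N}$ with $\{0,\ldots,N-1\}$. A bar over such a class enlarges this set to $\{-\alpha,\ldots,N-1\}$ when the exponent is $0$, and has no effect when the exponent is positive. The shift acts on these integers by adding $1$. The next statement is the classical decomposition of Tutte, in the form it takes in arbitrary genus \cite{WL72}.

\begin{prop}\label{prop:maps}
For $k,N\ge0$ there is a bijection, commuting with the shift,
\[
\cM^{k+1}_N\simeq\sum_{b\ge1}p_b\cM^{k+b}_N+\sum_{a+b=k}\Bigl(\partial_b\cM^a_N+\cM^a_N\cM^b_N+\bigl(\cM^a_{<N}+\ov{\cM}^a_{<N}\bigr)\cM^b_N\Bigr).
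\]
\end{prop}

\begin{proof}
Delete the root edge and keep the colors. If it separated the root face from a face of degree $2b$, the two faces merge, which gives the first sum.

Otherwise the contour of the root face splits into two closed walks, one from each end of the root edge, of total length $2k$. Each walk becomes a face, rooted at its first white corner, or an isolated vertex if the walk is empty. If the graph is still connected we get the terms $\partial_b\cM^a_N$. If not, we get two maps whose larger height is $N$. The last three terms correspond to the cases where the heights are equal, where the map at the white end is lower, and where the map at the black end is lower. The bar accounts for an isolated black vertex of negative color. In each case the edge can be put back in a unique way.
\end{proof}

\subsection{Erasing a port}

To \emph{erase} a pin or a node of size one that carries no loop is to delete it and to join its two edges into one marked edge.

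\begin{lemma}\label{lem:digon}
There is a bijection, preserving the heights,
\[
\partial_1\cA^k_N\simeq\sum_{b\ge1}p_b\,\partial_b\cA^k_N+k\,\cA^k_N,
\]
where the factor $k$ is the choice of a pin.
\end{lemma}

\begin{proof}
Let $y$ be the marked node. It has no loop and is not adjacent to the sink, as otherwise $c(\Omega\setminus\{y\})\le N$. It is not joined twice to the source, as otherwise $c(\{y\})=N-1$. Erasing $y$ therefore gives a network with a marked edge not incident to the sink.

Consider any network with such an edge, and subdivide the edge by $y$. The capacity of an old cut $S$ is the smaller of the new capacities of $S$ and $S\cup\{y\}$. Also, leaving only $y$ out of $\Omega$ gives capacity $N+1$. So one network is tight if and only if the other is, and they have the same heights.

If there are $m$ ports, then $N+m$ edges have their tail outside the sink, and $N$ of them end at the sink. So there are as many edges not incident to the sink as ports. Replace the marked edge by the port of the same rank. This port is in a node or is a pin.
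\end{proof}

Let $\cT^a_N\subset\cA^a_{<N}$ be the class of closed decorated paths of length $a$ that stay strictly below $N$. In particular $\cT^0_N=\{0,\ldots,N-1\}$.

\begin{lemma}\label{lem:root}
We have $\displaystyle\cA^1_N\simeq1+\cT^0_N+\ov{\cT}^0_N+\sum_{b\ge1}p_b\cA^b_N$.
\end{lemma}

\begin{proof}
If there is no node, the pin carries a loop or subdivides a strand. Recording the direction and the number of the strand gives the first three terms.

Now consider the networks $Z$ of type $(N,0,N)$ that have at least one node and no cut of capacity less than $N$. Call a cut $S\ne\Omega$ of $Z$ \emph{critical} if $c(S)=N$. The empty cut is critical. Let $K$ be the set of nodes lying in no critical cut. Fusing all the pins identifies $\sum_bp_b\cA^b_N$ with the networks $Z$ having a marked port in $K$.

Take next a network of $\cA^1_N$ with at least one node. By tightness, its pin $x$ has no loop, and is not joined twice to the source or twice to the sink. Erase $x$, and call $e$ the marked edge. As in Lemma~\ref{lem:digon}, the new capacity of a set $S$ of nodes is the smaller of the old capacities of $S$ and $S\cup\{x\}$. The old capacity of $S\cup\{x\}$ equals the new capacity of $S$ if $e$ has an end in $S$ or at the source, and exceeds it by $1$ otherwise. So the networks obtained are exactly the networks $Z$ with a marked edge having each of its ends in $K$ or at the sink. Call such edges \emph{admissible}.

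It remains to match, in each $Z$, the admissible edges with the $m$ ports of $K$. By \eqref{eq:sub}, the union $\Omega\setminus K$ of the critical cuts has capacity $N$. There are $m+N+\alpha$ edges with their tail in $K$ or at the sink, and $N+\alpha$ of them cross this cut. So there are $m$ admissible edges. Match each of those whose tail is in $K$ with the port containing its tail.

If some admissible edges remain, the sink has a neighbor $y$ in $K$. Let $C$ be the set of nodes not joined to the source by a path avoiding the sink. Since $c(\Omega\setminus C)\ge N$, no edge joins $C$ to the sink. Then $\Omega\setminus C$ has capacity $N$ and contains $y$, so $C=\varnothing$. The canonical order is therefore defined on $Z$, and we use it to match the remaining edges and ports. In all cases the matching is invariant under the automorphisms of $Z$.
\end{proof}

\subsection{Paths below a given height}

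For $i<n$, let $\cP^a_{in}\subset\cL^a_{in}$ consist of the paths that visit $n$ only at their end, and put
\[
\cX^{b,a}_n=\sum_{i<n}\cL^b_{ni}\,\cP^a_{in}.
\]
For $a\ge1$, let $\cE^a_n\subset\cA^a_n$ consist of the paths that never go above $n$. The \emph{last arch} of such a path is the part that follows its last visit to $n$ at a time less than $a$. Let $\partial'_b\cE^a_n$ be the part of $\partial_b\cE^a_n$ where the marked node is carried by the last arch. The next lemma is the key step.

\begin{lemma}[Descent]\label{lem:descent}
For $a,b\ge1$ and $n\ge0$ we have $\cX^{b,a}_{n+1}\simeq\partial'_b\cE^a_n+\cX^{b,a}_n$. Consequently $\cX^{b,a}_N\simeq\sum_{n<N}\partial'_b\cE^a_n$.
\end{lemma}

\begin{proof}
Let $(\beta,\gamma)\in\cX^{b,a}_{n+1}$. Split $\gamma=\gamma_1\gamma_2$ at its first visit to $n$, and sew $\gamma_2$, $\beta$ and $\gamma_1$ in this order. The result is a tight network of type $(n,a+b,n)$. Call $B$ the list of pins coming from $\beta$, and $x_1,\ldots,x_a$ the other pins. For any tight network of this type with pins named in this way, put
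\[
\mu_t=\mu(\{x_1,\ldots,x_t\}),\qquad\nu_t=\mu(\{x_1,\ldots,x_t\}\cup B).
\]
Then $\mu_0=\nu_a=n$, and $\mu_t-\nu_t$ is nondecreasing in $t$ by Lemma~\ref{lem:basic}.

The length of $\gamma_2$ can be recovered as $\tau=\min\{t:\mu_t>n\}$. By Proposition~\ref{prop:cut}, our construction is thus a bijection onto the networks in which $\tau$ exists and $\nu_t<n$ for $\tau\le t<a$. We claim that this condition is equivalent to
\begin{equation}\label{eq:cond}
\mu_a>n,\qquad\text{and for all }t<a,\quad\mu_t\le n\ \text{ or }\ \nu_t<n .
\end{equation}
The first condition gives $\mu_a-\nu_a\ge\mu_\tau-\nu_\tau>0$, and \eqref{eq:cond} follows. Conversely, assume \eqref{eq:cond}. Then $\tau$ exists. If $\tau\le t<a$, then $\nu_\tau<n<\mu_\tau$, so $\nu_t<\mu_t$, and both alternatives in \eqref{eq:cond} give $\nu_t<n$. This proves the claim.

Suppose first that $\nu_0<n$. Then $\nu_t<\mu_t$ for all $t$, so \eqref{eq:cond} says exactly that $\nu_t<n$ for all $t<a$. Listing $B$ first and cutting gives a bijection with $\cX^{b,a}_n$.

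Suppose now that $\nu_0\ge n$. By Lemma~\ref{lem:fuse}, fusing $B$ is a bijection from the networks with $\nu_0\ge n$ and $\mu_a>n$ onto $\partial_b\cA^a_n$, and the new heights are $m_t=\min(\mu_t,\nu_t)$. By the same lemma, the condition at time $t$ in \eqref{eq:cond} says that either $m_t<n$, or $m_t=n$ and the marked node is not carried by the first $t$ steps. Requiring this for all $t<a$ defines $\partial'_b\cE^a_n$.

The last statement follows by iteration, since $\cX^{b,a}_0=\varnothing$.
\end{proof}

\begin{lemma}\label{lem:low}
For $k,N\ge0$,
\begin{align}
\cD^{1,k}_N&\simeq\sum_{b\ge1}p_b\cD^{b,k}_N+\sum_{a=1}^k\cT^a_N\cA^{k-a}_N,\label{eq:low}\\
\sum_{a+b=k}\cA^a_{<N}\cA^b_N&\simeq\sum_{a+b=k}\bigl(\cT^a_N\cA^b_N+\cD^{b,a}_N\bigr).\label{eq:switch}
\end{align}
\end{lemma}

\begin{proof}
Let $a\ge1$. Apply Lemma~\ref{lem:digon} to the last arch of a path of $\partial'_1\cE^a_n$. As heights are preserved, we get either an element of $\sum_bp_b\partial'_b\cE^a_n$, or a path of $\cE^a_n$ with a marked step in its last arch. In the second case, permute the steps cyclically so that the marked step comes last. This is a bijection onto the closed paths of length $a$ with maximum $n$. Its inverse marks the last step and restarts the path from its first visit to $n$. Summing over $n<N$ and using Lemma~\ref{lem:descent} on both sides, we obtain
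\begin{equation}\label{eq:X}
\cX^{1,a}_N\simeq\sum_{b\ge1}p_b\cX^{b,a}_N+\cT^a_N .
\end{equation}
Splitting the second path at its first visit to $N$ gives $\cD^{b,k}_N\simeq\sum_{a=1}^k\cX^{b,a}_N\cA^{k-a}_N$. Together with \eqref{eq:X}, this proves \eqref{eq:low}.

For \eqref{eq:switch}, let $\omega$ be a closed path from some $i<N$, and $\eta$ a closed path from $N$. If $\omega$ does not visit $N$, keep the pair. Otherwise split $\omega=\omega_1\omega_2$ at its first visit to $N$, and return $(\omega_2,\omega_1\eta)$. This is a path from $N$ to $i$ followed by a path from $i$ to $N$. The inverse splits the latter at its first visit to $N$.
\end{proof}

\subsection{The two families have the same decomposition}

\begin{prop}\label{prop:nets}
For $k,N\ge0$ there is a bijection, commuting with the shift,
\[
\cA^{k+1}_N\simeq\sum_{b\ge1}p_b\cA^{k+b}_N+\sum_{a+b=k}\Bigl(\partial_b\cA^a_N+\cA^a_N\cA^b_N+\bigl(\cA^a_{<N}+\ov{\cA}^a_{<N}\bigr)\cA^b_N\Bigr).
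\]
\end{prop}

\begin{proof}
We omit the index $N$. By \eqref{eq:split},
\[
\cA^{k+1}\simeq\cA^k\cA^1+\partial_1\cA^k+2\cD^{1,k}.
\]
Apply Lemma~\ref{lem:root}, Lemma~\ref{lem:digon} and \eqref{eq:low} to these three terms. We get
\[
\sum_{b\ge1}p_b\bigl(\cA^k\cA^b+\partial_b\cA^k+2\cD^{b,k}\bigr)+(k+1)\cA^k+\sum_{a+b=k}\bigl(\cT^a+\ov{\cT}^a\bigr)\cA^b .
\]
By \eqref{eq:split} read backwards, the first sum is $\sum_bp_b\cA^{k+b}$. Write $(k+1)\cA^k=\sum_{a+b=k}\cA^{a+b}$ and apply \eqref{eq:split} to each term. The rest of the expression becomes
\[
\sum_{a+b=k}\Bigl(\partial_b\cA^a+\cA^a\cA^b+\bigl(\cT^a\cA^b+\cD^{b,a}\bigr)+\bigl(\ov{\cT}^a\cA^b+\cD^{b,a}\bigr)\Bigr).
\]
We conclude by using \eqref{eq:switch} twice, leaving the negative elements of $\ov{\cT}^0$ untouched.

Every step is defined by comparisons between capacities or heights, by the canonical order, and by the canonical numbers. The shift adds $1$ to all capacities, heights and numbers, and preserves the order. The two strands it creates are never among the edges matched with ports in Lemmas~\ref{lem:digon} and~\ref{lem:root}. Finally, the elements of $\cT^0$ and $\ov{\cT}^0$ produced by Lemma~\ref{lem:root} are numbers at the source, so they increase by $1$. Hence each step commutes with the shift.
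\end{proof}

We can now define the encoding.

\textbf{Procedure $\Phi$:} Send an isolated vertex of color $i$ to the element $i$ of the corresponding class of exponent $0$. For a map with at least one edge:
\begin{enumerate}
\item Decompose it by Proposition~\ref{prop:maps}.
\item Apply $\Phi$ to the one or two maps obtained, keeping the rank of the mark if there is one.
\item Apply the inverse of the bijection of Proposition~\ref{prop:nets}.
\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{thm:networks}]
An object with exponent $k$ and profile $\bd$ has $k+n(\bd)$ edges if it is a map, and as many ports if it is a network. Both decompositions lower the total of this quantity by $1$. By induction, $\Phi$ is a bijection that preserves the profile and commutes with the shift. It therefore sends $\iota(\cM^k_{N-1})$ onto $\iota(\cA^k_{N-1})$, and $\cG^k_N$ onto $\cH^k_N$. The formula for $\cF^{a,b}_N$ follows from \eqref{eq:two}.

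For a map with $n$ edges, each decomposition is used $n$ times. Each use involves polynomially many elementary operations and cuts $S_I$, since the iteration in Lemma~\ref{lem:descent} has at most $N$ rounds. These cuts, and the set $K$ of Lemma~\ref{lem:root}, are found by maximum flow computations \cite{FF62}.
\end{proof}

\section{A bijection for the Toda identity}\label{sec:toda}

\subsection{Interpretation in terms of networks}

By Theorem~\ref{thm:networks}, we have $\cF^{1,1}_N\simeq\cL^1_{N-1,N}\cL^1_{N,N-1}\simeq\cR_N$ and $\cG^k_N\simeq\cH^k_N$. So the \ref{eq:toda} becomes the following statement.

\begin{prop}\label{prop:toda}
For $k,N\ge1$ we have $\cH^k_N\,\cR_N\simeq\partial_k\cR_N$.
\end{prop}

The idea is to sew the two networks and to fuse the pins of the first one. If the result is not tight, we cut it along another minimum cut and start again.

For $R\in\cR_N$, we define a renumbering $\pi_R$. It consists of a permutation of $\{0,\ldots,N-1\}$ for outgoing half-edges and a permutation of $\{-\alpha,\ldots,N-1\}$ for incoming ones. We require that $\pi_R(t'+1)=t$ whenever $R$ has, in the relevant direction, a strand with number $t$ at the source and canonical number $t'$ at the sink. Among these renumberings we take the lexicographically first.

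\textbf{Procedure $\Theta$ (Sew and Cut):} Let $(P,R)\in\cA^k_N\times\cR_N$. Call $B$ the list of pins of $P$, and $x$ the pin of $R$.
\begin{enumerate}
\item \textbf{Renumber.} Replace each number $t$ at the source of $P$ by $\pi_R(t)$.
\item \textbf{Sew.} Sew the result with $R$.
\item \textbf{Fuse.} If $\mu(\{x\})\ge N$, fuse $B$ and return the marked network.
\item \textbf{Cut.} Otherwise list $x$ first and cut after it. This gives $R'\in\cR_N$ and $P'\in\cA^k_{N-1}$. Return $(\iota(P'),R')$.
\end{enumerate}

\begin{lemma}\label{lem:theta}
The procedure $\Theta$ is a bijection from $\cA^k_N\cR_N$ onto $\partial_k\cR_N+\iota(\cA^k_{N-1})\cR_N$. When step (4) is used, either $P'$ has fewer nodes than $P$, or $\Theta(P,R)=(P,R)$.
\end{lemma}

\begin{proof}
Steps (1) and (2) form a bijection onto the networks of $\cL^{k+1}_{N,N-1}$ with $\mu(B)=N$. In every network of $\cL^{k+1}_{N,N-1}$, Lemma~\ref{lem:basic} gives
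\[
\mu(B)\le N,\qquad\mu(\{x\})\ge N-1,\qquad\mu(B)+\mu(\{x\})\ge2N-1 .
\]
By Lemma~\ref{lem:fuse}, the networks with $\mu(B)=N$ and $\mu(\{x\})\ge N$ give exactly $\partial_k\cR_N$. If $\mu(\{x\})=N-1$, the condition $\mu(B)=N$ is automatic, and cutting gives exactly $\cR_N\cA^k_{N-1}$. So $\Theta$ is a bijection.

Suppose that step (4) is used, and let $S=S_B$ and $T=S_{\{x\}}$ in the sewn network. We have $c(S)+c(T)=2N-1$, $c(S\cap T)\ge N$ and $c(S\cup T)\ge N-1$. By \eqref{eq:sub} and tightness, $S\cup T=\Omega$ and no edge joins $S\setminus T$ to $T\setminus S$. The pins and nodes of $P$ form $S$, and those of $P'$ form $S\setminus T$. So $P'$ has fewer nodes than $P$ unless $S\cap T=\varnothing$.

Assume that $S\cap T=\varnothing$. Then $R$ and $R'$ both have $T$ as their set of pins and nodes, and no edge joins $S$ to $T$. An edge of $R$ between its source and $T$ was therefore sewn to a strand of the renumbered $P$. In a network of $\cA^k_N$, a strand has the same number at both ends. So $R$ and $R'$ have the same edges at $T$, with the same numbers. All their other edges are strands, hence $R'=R$.

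Consider now an edge of the sewn network between $S$ and the source, with number $t$. It becomes a strand of $R'=R$, with some canonical number $t'$ at the sink. Its number in $\iota(P')$ is thus $t'+1=\pi_R^{-1}(t)$, which was its number in $P$. The edges inside $S$ and those between $S$ and the sink are unchanged. Hence $\iota(P')=P$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:toda}]
Start from a pair in $\cH^k_N\cR_N$ and apply $\Theta$ until the result lies in $\partial_k\cR_N$. The initial pair is not in the image of $\Theta$, and $\Theta$ is injective, so no fixed point is met. By Lemma~\ref{lem:theta}, the first network loses a node at each round except the last, and the process stops.

Conversely, start from an element of $\partial_k\cR_N$ and apply $\Theta^{-1}$ as long as possible. Again no fixed point is met, so the first network gains a node at each round after the first. The process stops at a pair outside the image of $\Theta$, that is, in $\cH^k_N\cR_N$. The two processes are inverse to each other.
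\end{proof}

\subsection{Translation to bipartite maps}

\begin{proof}[Proof of Theorem~\ref{thm:toda}]
Compose the bijections
\[
\partial_k\cF^{1,1}_N\simeq\partial_k\cR_N\simeq\cR_N\,\cH^k_N\simeq\cF^{1,1}_N\,\cG^k_N .
\]
The outer ones come from Theorem~\ref{thm:networks} and the middle one is Proposition~\ref{prop:toda}. The number of rounds of $\Theta$ is at most the number of faces, so the total time is polynomial.
\end{proof}

\section{A bijection for the KP identity}\label{sec:kp}

Here it is enough to list decorated paths with few steps.

\begin{proof}[Proof of Theorem~\ref{thm:kp}]
Write $r=\cR_N$, $r_\pm=\cR_{N\pm1}$, $s=\cA^1_N$, $s_-=\cA^1_{N-1}$ and $\sigma=\cH^1_N$. Theorem~\ref{thm:networks} gives $\cF^{1,1}_N\simeq r$ and
\begin{align*}
\cF^{2,2}_N&\simeq r\bigl(r_++r_-+(s+s_-)^2\bigr),\\
\cF^{3,1}_N&\simeq r\bigl(r_++r+r_-+s^2+ss_-+s_-^2\bigr).
\end{align*}
The shift gives $s\simeq s_-+\sigma$. Expanding the products,
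\[
4(s^2+ss_-+s_-^2)\simeq12s_-^2+12s_-\sigma+4\sigma^2\simeq3(s+s_-)^2+\sigma^2 .
\]
The case $a=b=1$ of \eqref{eq:exchange}, at heights $N$ and $N-1$, gives $r_+\simeq\partial_1s+r$ and $r\simeq\partial_1s_-+r_-$. Hence
\[
r_++r_-\simeq r+\partial_1\sigma+\partial_1s_-+r_-\simeq2r+\partial_1\sigma .
\]
Combining these bijections,
\[
4\cF^{3,1}_N\simeq3\cF^{2,2}_N+r\bigl(r_++r_-+4r+\sigma^2\bigr)\simeq3\cF^{2,2}_N+6r^2+r\sigma^2+r\,\partial_1\sigma .
\]
Finally, Proposition~\ref{prop:toda} gives $\partial_1r\simeq r\sigma$. Using it twice, $\partial_1\partial_1r\simeq\partial_1(r\sigma)\simeq r\sigma^2+r\,\partial_1\sigma$.
\end{proof}

\section{Extension to general maps}\label{sec:general}

We now consider arbitrary maps, rooted at a corner, with vertices colored by nonnegative integers. In this section $\cM^k_N$ refers to a root face of degree $k$, the profile counts the inner faces of each degree, and $\partial_b$ marks a corner in an inner face of degree $b$.

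Networks become undirected. A port is a single half-edge. The source has $i$ half-edges numbered $0,\ldots,i-1$, and the sink has $j$ half-edges. The capacity of a cut is the number of edges between its two sides. The shift creates one strand, numbered $0$.

\begin{thm}\label{thm:general}
With these conventions, Theorems~\ref{thm:toda}, \ref{thm:kp} and~\ref{thm:networks} hold for general maps.
\end{thm}

The following lemma replaces Lemmas~\ref{lem:digon} and~\ref{lem:root}.

\begin{lemma}\label{lem:leaf}
For undirected networks,
\[
\cA^1_N\simeq\sum_{b\ge1}p_b\cA^{b-1}_N,\qquad\partial_1\cL^1_{ij}\simeq\sum_{b\ge2}p_b\,\partial_{b-1}\cL^1_{ij}+\delta_{ij}.
\]
\end{lemma}

\begin{proof}
The pin $x$ of a network of $\cA^1_N$ is adjacent neither to the source nor to the sink, as $\{x\}$ or $\Omega\setminus\{x\}$ would have capacity $N-1$. So it is joined to a node $w$, of some size $b$. Delete $x$ and its edge, and turn the other $b-1$ ports of $w$ into pins, in cyclic order from the deleted port. Cuts containing both or neither of $x$ and $w$ keep their capacity. A cut that separates them has capacity one more than the cut obtained by moving $x$ to the side of $w$. So tightness is preserved in both directions, which proves the first formula.

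For the second, the marked node $y$ is likewise not adjacent to the source or the sink. In a minimum cut it lies on the side of its neighbor. If this neighbor is a node, its size $b$ is at least $2$, since $y$ is joined to the source or to the pin. Delete $y$ and its edge, and mark the next port of the neighbor. If the neighbor is the pin, delete both. In either case tightness is preserved in both directions. In the second case what remains is an element of $\cL^0_{ij}$, which gives $\delta_{ij}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Relation \eqref{eq:sub} holds with its last term doubled, and adding a pin to a cut still changes its capacity by at most $1$. So the proofs of Section~\ref{sec:networks}, of Lemma~\ref{lem:descent} and of \eqref{eq:switch} are unchanged. The same is true of Sections~\ref{sec:toda} and~\ref{sec:kp}, once Theorem~\ref{thm:networks} is known.

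Apply the second formula of Lemma~\ref{lem:leaf} to the step of a path that carries the marked node. The term $\delta_{ij}$ is a marked flat step with no further decoration, which we delete while recording its position. This gives
\[
\partial_1\cA^k_N\simeq\sum_{b\ge1}p_b\,\partial_{b-1}\cA^k_N+k\,\cA^{k-1}_N .
\]
Do the same in the last arch in the proof of \eqref{eq:X}, deleting the flat step after it has been moved to the end. We get all closed paths of length $a-1$ with maximum $n$, so
\begin{equation}\label{eq:Xgen}
\cX^{1,a}_N\simeq\sum_{b\ge1}p_b\cX^{b-1,a}_N+\cT^{a-1}_N,\qquad
\cD^{1,k}_N\simeq\sum_{b\ge1}p_b\cD^{b-1,k}_N+\sum_{a+b=k-1}\cT^a_N\cA^b_N .
\end{equation}
Here $\cX^{0,a}_N=\cD^{0,k}_N=\varnothing$. The proof of Proposition~\ref{prop:nets} now yields
\begin{align*}
\cA^{k+1}_N&\simeq\sum_{b\ge1}p_b\cA^{k+b-1}_N+k\,\cA^{k-1}_N+2\sum_{a+b=k-1}\cT^a_N\cA^b_N\\
&\simeq\sum_{b\ge1}p_b\cA^{k+b-1}_N+\sum_{a+b=k-1}\bigl(\partial_b\cA^a_N+\cA^a_N\cA^b_N+2\,\cA^a_{<N}\cA^b_N\bigr),
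\end{align*}
and all the steps commute with the shift. Deleting the root edge of a general map, as in Proposition~\ref{prop:maps}, gives the last expression with $\cM$ in place of $\cA$. So $\Phi$ can be defined as before, by induction on the sum of the face degrees.
\end{proof}

We end by relating networks to trees. The case $a=1$ of \eqref{eq:Xgen} reads
\[
\cR_N\simeq N+\sum_{b\ge2}p_b\,\cL^{b-1}_{N,N-1}.
\]
If all sizes are even, there are no flat steps, by parity. This is then the recursive description of the decorated Eulerian trees counted by $r_N$ in \cite{FG20}. After duality, Theorem~\ref{thm:general} therefore encodes face-colored Eulerian maps by paths carrying these trees. In particular $\cM^2_{<N}\simeq\sum_{i=1}^N(\cR_i+\cR_{i-1})$ is a bijective form of the formula for face-colored maps that is derived in \cite{FG20} from a matrix integral.

\end{document}
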